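# Global attraction to dissipative optical solitons in the asymmetric Rosen–Morse potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex Ginzburg–Landau (CGL) equation with an asymmetric Rosen–Morse potential has an exact soliton, whose stability has been tested numerically at a few parameter values. We determine the long-distance behaviour of inputs of arbitrary size. On explicit open sets of parameters, for both self-focusing and self-defocusing modes, every input converges exponentially to the soliton, apart from a nowhere dense set of inputs that decay. In two regimes we also find the exact value of the gain–loss asymmetry at which attraction is lost. The main tool is a Lyapunov functional for the non-variational equation.

## 1. Introduction

A dissipative soliton is selected by the medium, and a beam of the wrong shape or power is expected to reshape itself into it. This is a statement about large inputs, which linear stability analysis cannot establish. For generic complex coefficients the CGL equation has no known global Lyapunov functional, and it can be chaotic [1,2].

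Complex potentials provide many exact solitons. Midya and Roychoudhury [3] found that those of the nonlinear Schrödinger equation in the $\mathcal{PT}$-symmetric Rosen–Morse well are unstable. Chen, Yan and Liu [4] observed stable CGL solitons in a near-$\mathcal{PT}$-symmetric Scarf-II potential. Hari, Manikandan and Sankaranarayanan [5] introduced the asymmetric Rosen–Morse potential. They reported stability at six parameter sets, and saw distorted and displaced inputs return to the soliton. The evidence for stability in [4,5] is numerical.

The closest rigorous work concerns equations without a potential. It includes homogenization by strong diffusion [6], low-dimensional CGL dynamics on a periodic interval [7], and stability of the zero solution and of bound states [8]. We know of no earlier proof that the solitons of [5] attract large inputs.

Here we prove such attraction, including at two of the parameter sets of [5]. Several ingredients are classical: division by the soliton [9], separation of a mean from its fluctuation [6,7], and the energy of the relaxational CGL equation [1,8]. The new ingredient is a functional, the power minus a logarithm of the soliton content, that decreases along a non-variational flow.

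Sec. 2 sets up the model and a convergence lemma. Sec. 3 treats the self-focusing mode, with three theorems that hold for either sign of the nonlinearity. Sec. 4 adds a criterion for the self-defocusing mode, and Sec. 5 concludes.

## 2. Physical model of the system

The field obeys

$$i\Psi_z+(\alpha_1+i\alpha_2)\Psi_{xx}+(V+iW)\Psi+\sigma(\beta_1+i\beta_2)|\Psi|^2\Psi=0,\tag{1}$$

with $\alpha_1,\beta_1>0$ and $\sigma=\pm1$. Put $S=\operatorname{sech}x$, $T=\tanh x$, $k=b/\alpha_1\ge0$ and $N=\sigma\beta_1A^2$, where $A>0$. The potential is

$$V=(2\alpha_1-N)S^2-2\alpha_2kT+\alpha_1k^2,\qquad W=\Big(2\alpha_2-\frac{N\beta_2}{\beta_1}\Big)S^2+2bT+\alpha_2(k^2-1).$$

The two potentials of [5] have $N=\sigma[a(a+1)+2\alpha_1]$ with $a>0$. Define

$$\delta=-\alpha_2,\quad D=\delta+i\alpha_1,\quad \gamma=\gamma_1+i\gamma_2=\sigma A^2(\beta_2-i\beta_1),\quad \Gamma=\frac{|\gamma|^2}{\gamma_1},\quad Z=k|D|.$$

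We assume $\delta>0$ and $\gamma_1>0$, so that filtering and the nonlinear term both dissipate. Setting $\Psi=Ae^{i\alpha_1z}\psi$ gives

$$\psi_z=D(\psi''-U\psi)-\gamma(|\psi|^2-S^2)\psi,\qquad U=1-k^2-2S^2-2ikT.\tag{2}$$

The soliton is $\phi=Se^{ikx}$, which satisfies $\phi''=U\phi$. Let $\mathcal C=\{e^{i\theta}\phi\}$, and let $d(\psi)$ be the $H^1(\mathbb R)$ distance from $\psi$ to $\{0\}\cup\mathcal C$. We also need

$$W_0(x)=\delta(1-k^2)+2bT,\qquad w=\inf W_0,\qquad b_*=\frac{\alpha_1\delta}{\alpha_1+|D|}.$$

Then $w>0$ exactly when $b<b_*$, and this holds whenever $2Z<\delta$. Below, $C$ and $\nu$ denote positive constants that may change from line to line.

Equation (2) is parabolic with a polynomial nonlinearity. It defines a semiflow $\Phi_z$ on $H^1$ that is real-analytic in the input, with $\psi(z)\in H^3$ for $z>0$ [10, Ch. 3]. Solutions are global, by the estimates

$$\partial_z\|\psi\|_2^2\le C\|\psi\|_2^2,\qquad \partial_z\|\psi'\|_2^2\le C(\|\psi\|_2^2+\|\psi\|_6^6),\qquad \|\psi\|_6^6\le C\|\psi\|_2^4\|\psi'\|_2^2 .$$

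### 2.1. Attraction

Let $\mathcal O$ be $H^1$, or an open ball about $0$ containing $\phi$. We say that the soliton **attracts** $\mathcal O$ if the following hold.

1. Every input in $\mathcal O$ converges exponentially in $H^1$, either to $0$ or to a point of $\mathcal C$.
2. For $\psi_0$ near $\mathcal C$, $\operatorname{dist}(\Phi_z\psi_0,\mathcal C)\le Ce^{-\nu z}\operatorname{dist}(\psi_0,\mathcal C)$.
3. The set $\mathcal N$ of decaying inputs is closed and nowhere dense in $\mathcal O$. Near $0$ it is an analytic submanifold of real codimension two. A real-analytic curve in $\mathcal O$ either lies in $\mathcal N$ or meets it only at isolated parameter values.

If $\mathcal O=H^1$, we call the soliton **globally attracting**. In that case Eq. (1) has no other soliton in $H^1$, at any propagation constant, and no breather.

**Lemma 1.** *Let $b<b_*$. Let $\mathcal F$ be a smooth, phase-invariant functional on $H^1$ that is bounded below and critical at $0$ and $\phi$, with $\mathcal F(\phi)<\mathcal F(0)$. Suppose that its quadratic part $\mathcal F_2$ at $0$ is nonnegative on a complex hyperplane, and that*

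$$\mathcal F_z\le-\nu\min(1,d^2)\tag{3}$$

*on a set $\{\mathcal F<\rho\}\supset\mathcal O$, where $\rho\le\infty$. Then the soliton attracts $\mathcal O$, and every input with $\mathcal F<\mathcal F(0)$ converges to $\mathcal C$.*

*Proof.* Near the compact set of equilibria $\{0\}\cup\mathcal C$ we have $d(\Phi_s\psi)\le Cd(\psi)$ and $\|\Phi_s\psi-\psi\|_{H^1}\le Cd(\psi)$ for $0\le s\le1$. Hence

$$d(z)^2\le C\int_{z-1}^z\min(1,d^2)\,ds\tag{4}$$

whenever the integral is small. By (3) the integral over $(0,\infty)$ is finite, so the solution approaches $0$ or $\mathcal C$.

Let $f=\mathcal F-\lim_{z\to\infty}\mathcal F$. Criticality gives $0\le f\le Cd^2$ for large $z$, so $f_z\le-\nu f$. By (3) and (4), $d$ decays exponentially. So do the increments of $\psi$, which proves property 1.

If $\psi_0$ is near $\mathcal C$, or is small and belongs to $\mathcal N$, then $f(0)\le Cd(0)^2$. By (4), $d(z)\le Cd(0)$ for all $z$, and the preceding argument applies from $z=0$. This gives property 2. It also identifies $\mathcal N$ near $0$ with the local stable set of $0$.

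An input decays exactly when $\mathcal F(\Phi_z\psi_0)\ge\mathcal F(0)$ for all $z$. So $\mathcal N$ is closed, and the last assertion of the lemma holds.

The linearization $\mathcal A$ at $0$ is a relatively compact perturbation of $D(\partial_x^2-1+k^2+2ikT)$, whose numerical range lies in $\{\operatorname{Re}\le-w\}$. To the right of this half-plane, $\mathcal A$ has only isolated eigenvalues of finite multiplicity. Applying (3) to inputs $\epsilon g$ and letting $\epsilon\to0$ gives

$$\mathcal F_2(e^{z\mathcal A}g)-\mathcal F_2(g)\le-\nu\int_0^z\|e^{s\mathcal A}g\|_{H^1}^2\,ds .$$

Since $\mathcal F_2$ is phase-invariant, $\mathcal A$ has no imaginary eigenvalue. Letting the initial point tend to $0$ along the unstable space shows that $\mathcal F_2$ is negative definite there. That space therefore has complex dimension at most one.

By the stable manifold theorem [10, Thm. 5.2.1], $\mathcal N$ is near $0$ a graph over the stable space. The graph is analytic, because the analytic implicit function theorem applies to its defining integral equation.

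Pulling the graph back by $\Phi_z$ shows that, near each of its points, $\mathcal N$ is the zero set of an analytic map. Along an analytic curve, the accumulation points of the decaying parameters thus form an open and closed set. This proves the assertion on curves. Segments ending at $\phi$ then show that $\mathcal N$ has no interior, so the unstable dimension is exactly one. ∎

### 2.2. Division by the soliton

Put $u=\psi/\phi$, $n=|u|^2-1$, $P=-u''+2Tu'$ and $Q=S^2nu$. Then

$$u_z=-DP+2ikDu'-\gamma Q.\tag{5}$$

We use the notation

$$(f,g)=\int S^2f\bar g,\qquad \|f\|^2=(f,f),\qquad \langle f\rangle=\tfrac34\int S^4f,\qquad K=\|u'\|^2=K_o+K_e,$$

where $K_o$ and $K_e$ come from the odd and even parts of $u$. With $m_0=\frac12\int S^2u$,

$$\begin{gathered}\|u-m_0\|^2\le K,\qquad \tfrac43\big\langle|u-\langle u\rangle|^2\big\rangle\le\frac{K_o}4+\frac{K_e}{10},\\ |\langle u\rangle-m_0|^2\le\frac{K_e}{24},\qquad \Big|\int S^2u'\Big|^2\le2K_o.\end{gathered}\tag{6}$$

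The first inequality holds because $-\partial_x^2+1-2S^2$ has spectrum $\{0\}\cup[1,\infty)$, with ground state $S$.

For the next two, put $y=T$, so that $K=\int_{-1}^1(1-y^2)^2|u_y|^2dy$. Relative to the weight $1-y^2$, this form is diagonalized by the Gegenbauer polynomials $C_j^{3/2}$. These have eigenvalue $j(j+3)$ and parity $(-1)^j$, which gives the second inequality.

The third follows from $\langle u\rangle-m_0=-\frac14\int y(1-y^2)u_y\,dy$ and the Cauchy–Schwarz inequality. The fourth is Cauchy–Schwarz.

We measure the soliton content of $\psi$ by

$$m=\tfrac12\int S^2hu,\qquad t=|m|^2,\qquad \lambda=\frac{t-1}{t+1},\qquad v=u-m,\qquad \zeta=\phi v=\psi-m\phi .$$

The weight is either $h=1$ or $h=h_k=e^{2ikx}\sinh(\pi k)/(\pi k)$. Both satisfy $\int S^2h=2$. Since $(S^2h_ku')'=S^2h_k(2iku'-P)$, the second weight removes the linear terms from the equation for $m$:

$$m_z=-\frac\gamma2\int S^2h_kQ\qquad(h=h_k).\tag{7}$$

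For either weight and $k\le1$, the first inequality in (6) and the bound $d\le\|\zeta\|_{H^1}+C\min(\sqrt t,|\sqrt t-1|)$ give

$$\|\zeta\|_{H^1}^2\le CK,\qquad \min(1,d^2)\le C\big(\|\zeta\|_{H^1}^2+\lambda^2t\big).\tag{8}$$

## 3. Self-focusing nonlinear mode

### 3.1. Nature of the potential

For $\sigma=1$, the condition $\gamma_1>0$ means $\beta_2>0$. Nothing in this section except the examples uses the sign of $\sigma$. The loss $W$ tends to $w$ as $x\to-\infty$, and this restricts $b$.

**Proposition 2.** *If $b\ge b_*$, property 2 fails. If $b>b_*$, the soliton is linearly unstable, with growth rate at least $|w|$.*

*Proof.* Let $\mathcal L$ be the linearization of (2) at $\phi$. Put $\omega_0=-D(1+ik)^2$, so that $\operatorname{Re}\omega_0=-w$. Take $\chi\in C_c^\infty$ with $\|\chi\|_2=1$, and let $f_j=j^{-1/2}\chi((x+j^2)/j)$.

Then $(\partial_z-\mathcal L)(e^{\omega_0z}f_j)\to0$ in $H^1$, uniformly for bounded $z$. Duhamel's formula gives $e^{z\mathcal L}f_j-e^{\omega_0z}f_j\to0$. Since $f_j\rightharpoonup0$ and $\|f_j\|_{H^1}\to1$, the distance from $e^{z\mathcal L}f_j$ to the line $i\mathbb R\phi$ tends to $e^{-wz}$. Differentiating property 2 at $\phi$ would bound this by $Ce^{-\nu z}$, which forces $w>0$. ∎

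For example, the set $\alpha_1=1$, $b=0.4$, $\alpha_2=-0.5$, $\beta_2=0.5$ is reported as stable in [5]. It has $w=-0.38$, so it is unstable on the whole line.

### 3.2. Stationary soliton and global stability analysis

Our functional is

$$F=\|v\|^2+2t-4\log(1+t).\tag{9}$$

It is bounded below and critical at $0$ and $\phi$, with $F(\phi)<F(0)=0$. Its quadratic part $\|v\|^2-2t$ is nonnegative on $\{m=0\}$. To apply Lemma 1 we need only (3).

From (5),

$$\tfrac12F_z=-q-\operatorname{Re}\gamma(Q,v)-\operatorname{Re}\Big(m_z\int S^2\bar v\Big)+2\lambda\operatorname{Re}(\bar mm_z),\tag{10}$$

where

$$q=\delta K-\operatorname{Re}\,2ikD(u',v)=\delta\int\big(|\zeta'|^2-2S^2|\zeta|^2\big)+\int W_0|\zeta|^2 .$$

The nonlinear terms will combine into $J=n\operatorname{Re}[\gamma u(\bar v+\lambda\bar m)]$. The logarithm in (9) is chosen so that

$$(1+t)\,u(\bar v+\lambda\bar m)=(1+t)|u|^2-2u\bar m=tn+|v|^2-2i\operatorname{Im}(\bar mv).$$

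This gives the pointwise identity

$$(1+t)J=nB,\qquad B=\gamma_1(tn+|v|^2)+2\gamma_2\operatorname{Im}(\bar mv).\tag{11}$$

**Theorem 1.** *The soliton is globally attracting if*

$$\frac{(\Gamma+\gamma_1)^2}{16\,\Gamma}+\Big(\frac{11}4+\frac{|\gamma_2|}{\sqrt{12}\,\gamma_1}\Big)Z+\frac{3Z^2}{2\gamma_1}<\delta.\tag{12}$$

*Proof.* Condition (12) implies $2Z<\delta$, hence $b<b_*$. Take $h=1$. Then $\int S^2v=0$ and $m_z=ikD\int S^2u'-\frac\gamma2\int S^2Q$. By (6) and (10),

$$\tfrac12F_z\le-(\delta-2Z)K+2Z|\lambda|\sqrt{2tK_o}-\tfrac43\langle J\rangle.\tag{13}$$

Put $p=1/(1+t)$, $n_0=\langle n\rangle$, $v_0=\langle v\rangle$ and $\xi=\sqrt t\,|n_0|$.

*The nonlinear term.* Since $n=t-1+2\operatorname{Re}(\bar mv)+|v|^2$, we can also write

$$B=\gamma_1(1+t)n+\gamma_1(1-t)-2\operatorname{Re}(\gamma\bar mv).$$

Split $\langle nB\rangle=\langle(n-n_0)(B-\langle B\rangle)\rangle+n_0\langle B\rangle$. In the first term, use this form of $B$ and complete the square in $n-n_0$. In the second, use (11) and $n_0\ge-1$. The result is

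$$-\langle J\rangle\le p(1-p)\Gamma\langle|v-v_0|^2\rangle+p\gamma_1\langle|v|^2\rangle+p\big(2|\gamma_2|\xi|v_0|-\gamma_1\xi^2\big).\tag{14}$$

*The drift term.* Averaging the formula for $n$ gives $t-1=n_0-2\operatorname{Re}(\bar mv_0)-\langle|v|^2\rangle$. For $t\ge1$, this yields $|t-1|\le|n_0|+2\sqrt t\,|v_0|$. For $t<1$, the same bound holds after adding

$$\min\big(1-t,\langle|v|^2\rangle\big)\le\sqrt{(1-t)\langle|v|^2\rangle}.$$

Now $\langle|v|^2\rangle\le3K/16$ by (6), and $p\sqrt{t(1-t)}\le1/\sqrt8$. Hence

$$|\lambda|\sqrt t\le p\xi+\frac{1-p}{\sqrt6}\sqrt{K_e}+\mathbf 1_{t<1}\frac{\sqrt6}{16}\sqrt K.\tag{15}$$

The last two terms contribute at most $\big(\frac{1-p}{\sqrt3}+\mathbf 1_{t<1}\frac{\sqrt3}4\big)ZK$ to (13). This is at most $\frac34ZK$, because $1-p<\frac12$ when $t<1$.

*The terms containing $\xi$.* Completing the square bounds their total contribution to (13):

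$$\begin{aligned}p\Big[2\xi\big(\tfrac43|\gamma_2||v_0|+Z\sqrt{2K_o}\big)-\tfrac43\gamma_1\xi^2\Big]&\le\frac p{\gamma_1}\Big(|\gamma_2|\sqrt{K_e/18}+Z\sqrt{3K_o/2}\Big)^2\\&\le\frac{p\gamma_2^2}{18\gamma_1}K_e+\Big(\frac{|\gamma_2|Z}{\sqrt{12}\,\gamma_1}+\frac{3Z^2}{2\gamma_1}\Big)K.\end{aligned}\tag{16}$$

*The remaining terms.* Apply (6) to the first two terms of (14), multiplied by $\frac43$, and add the first term of the final bound in (16). The coefficient of $K_o$ is

$$\tfrac14p\,[\Gamma(1-p)+\gamma_1]\le\frac{(\Gamma+\gamma_1)^2}{16\Gamma}.$$

The coefficient of $K_e$ is

$$\tfrac1{10}p\,[\Gamma(1-p)+\gamma_1]+\tfrac1{18}p\,\Gamma\le\tfrac{49}{810}\Gamma+\tfrac1{10}\gamma_1\le\frac{(\Gamma+\gamma_1)^2}{16\Gamma}.$$

So $\frac12F_z\le-\delta_1K$, where $\delta_1>0$ is the difference between the two sides of (12). Withholding a small fraction of $\gamma_1\xi^2$ in (16) gives $F_z\le-\nu(K+p\xi^2)$. By (15) and (8), this implies (3). ∎

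### 3.3. Sharp threshold for the asymmetry

The weight $h_k$ lets us reach the limit set by Proposition 2. Put $Y(f)=\int(|f'|^2+S^2|f|^2)$. We will use

$$|f(x)|^2\le C(1+|x|)\,Y(f),\qquad Y(f)\le C\big(|f(0)|^2+\|f'\|_2^2\big).\tag{17}$$

**Theorem 2.** *There is an absolute constant $\varepsilon_0>0$ such that the soliton is globally attracting whenever*

$$6\Gamma\le\delta,\qquad k|\gamma|\le\varepsilon_0\gamma_1,\qquad b<b_* .$$

*In particular, if $6\Gamma\le\delta$ and $\delta|\gamma|\le2\varepsilon_0\alpha_1\gamma_1$, it is globally attracting if and only if $b<b_*$.*

*Proof.* Take $h=h_k$ and $Y=Y(\zeta)$. Note that $k\le\varepsilon_0$. In this proof $C$ is absolute. Since $\int Se^{ikx}\zeta=0$, (17) gives $|\int S\zeta|\le Ck\sqrt Y$. The only negative eigenvalue of $-\partial_x^2-2S^2$ is $-1$, with eigenfunction $S$. Therefore

$$\int\big(|\zeta'|^2-2S^2|\zeta|^2\big)\ge-Ck^2Y.$$

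Apply this to $\frac{19}{20}$ of that integral in $q$. Since $b<b_*$, we also have $W_0\ge\delta(1-k^2)(1-|T|)\ge\frac12\delta(1-k^2)S^2$. For small $\varepsilon_0$ we obtain

$$q_1:=q-\frac\delta3\int S^2|\zeta|^2\ge\frac\delta{25}Y.\tag{18}$$

Also $q_1\ge w\|\zeta\|_2^2-3\delta Y$, so $q_1\ge\nu\|\zeta\|_{H^1}^2$.

In (11), use $n|v|^2=|u|^2|v|^2-|v|^2$ and Young's inequality. This gives

$$\int S^4J\ge\frac{\gamma_1}2\mathcal G-2\Gamma\int S^2|\zeta|^2,\qquad \mathcal G=\frac1{1+t}\int S^4\big[tn^2+(1+|u|^2)|v|^2\big].$$

Now insert (7) into (10), and use $\int S^2v=\int S^2(1-h_k)v$ and $|h_k-1|\le Ck(1+|x|)$. We find

$$\tfrac12F_z\le-q_1-\frac{\gamma_1}2\mathcal G+Ck|\gamma|\,I_1I_2,$$

where

$$I_1=\int S^4(1+|x|)|n||u|,\qquad I_2=|\lambda|\sqrt t+\int S(1+|x|)|\zeta| .$$

We claim that $I_1I_2\le C(\mathcal G+Y)$. Let $L=\|\psi\|_4$, so that $\sqrt t\le CL$.

Suppose $L\ge2$. Hölder's inequality gives $I_1I_2\le CL^4$. If $t\ge1$, then $n^2\ge\frac12|u|^4-1$. If $t\le1$, then $(1+|u|^2)|v|^2\ge\frac14|u|^4-\frac54$. In both cases $\mathcal G\ge L^4/8-1\ge L^4/16$.

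Suppose $L\le2$, so that $t\le C$. We have the pointwise bounds

$$|n||u|\le\sqrt t\,|n|+|v|+|u|^2|v|,\qquad |t-1|\le|n|+(|u|+\sqrt t)|v| .$$

With Cauchy–Schwarz they give $I_1\le C\sqrt{\mathcal G}$ and $|\lambda|\sqrt t\le C\sqrt{\mathcal G}$. The remaining part of $I_2$ is at most $C\sqrt Y$ by (17). This proves the claim.

Since $k|\gamma|\le\varepsilon_0\gamma_1\le\varepsilon_0\delta$, a small $\varepsilon_0$ and (18) give $\frac12F_z\le-\frac12q_1-\frac14\gamma_1\mathcal G$. We have shown that $\mathcal G\ge1$ or $\mathcal G\ge\lambda^2t/C$. So (8) gives (3).

The last statement follows from Proposition 2, because $b<b_*$ implies $k<\delta/(2\alpha_1)$. ∎

The equivalence in Theorem 2 needs $|N|$ small compared with $\alpha_1$, whereas [5] has $|N|>2\alpha_1$. The next result gives the same threshold for those potentials, for inputs of any prescribed size.

**Theorem 3.** *Fix $\alpha_1$, any $\gamma$ with $\gamma_1>0$, and $R\ge3$. There is $\delta_0$ such that, for all $\delta\ge\delta_0$, the soliton attracts the ball $\|\psi\|_{H^1}<R$ if and only if $b<b_*$.*

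*Proof.* Necessity is Proposition 2. Let $b<b_*$, so that $k<1$. Take $h=h_k$ and $\mathcal F=K+(t-1)^2$, whose quadratic part at $0$ is $K-2t$. Work in a sublevel set of $\mathcal F$ that contains the ball. By (8) this set is bounded in $H^1$. The constants $C$ below do not depend on $\delta$ or $b$.

Put $\Lambda=\partial_x+T-ik$, $\eta=\Lambda\zeta=\phi u'$, $Y=Y(\eta)$ and $\mu=\sqrt t\,|t-1|$. Differentiating (5) in $x$ gives

$$\eta_z=D\big[\eta''-(1-k^2-2ikT)\eta\big]-\gamma\Lambda(\phi Q).$$

Since $K=\|\eta\|_2^2$,

$$\tfrac12K_z=-\mathcal E-\operatorname{Re}\gamma\int\bar\eta\,\Lambda(\phi Q),\qquad \mathcal E=\int\big(\delta|\eta'|^2+W_0|\eta|^2\big)\ge wK.$$

For $\delta\ge2\alpha_1$ and $x\ge0$ we have $W_0\ge\delta(1-k^2)>2b_*\ge\alpha_1$. Hence $\mathcal E\ge\sqrt{\alpha_1\delta}\,|\eta(0)|^2$, and (17) gives $\mathcal E\ge\sqrt\delta\,Y/C$.

Next we bound $\zeta$. We have $v(x)=v(0)+\int_0^x\eta/\phi$, with $v(0)$ fixed by $\int S^2h_kv=0$. Also $|\phi(x)/\phi(y)|\le2e^{-|x-y|}$ for $y$ between $0$ and $x$. With (17), these give

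$$|\zeta(x)|^2\le C(1+|x|)Y.$$

Integrate $\Lambda\zeta'=\eta'-S^2\zeta$ from $0$ in the same way, using $\zeta'(0)=\eta(0)+ik\zeta(0)$. Young's convolution inequality then gives $\|\zeta'\|_2^2\le CY$.

Now expand

$$\phi Q=|\zeta|^2\zeta+Q_1,\qquad Q_1=(t-1)mS^2\phi+O(S|\zeta|).$$

An integration by parts bounds the contribution of $Q_1$ to $K_z$ by $C(\mu\sqrt Y+Y)$. For the cubic term, $\Lambda(|\zeta|^2\zeta)=|\zeta|^2\eta+(|\zeta|^2)'\zeta$. Its contribution to $\frac12K_z$ is therefore at most

$$\int|\zeta|^2\big(2|\gamma||\zeta'||\eta|-\gamma_1|\eta|^2\big)\le\Gamma\|\zeta\|_\infty^2\|\zeta'\|_2^2\le CY.$$

Finally, $(S^2)''=4S^2-6S^4$ gives $\int S^4h_k=\frac43(1+k^2)$. So (7) becomes

$$m_z=-\tfrac23(1+k^2)\gamma(t-1)m+O(\sqrt Y).$$

Altogether, for large $\delta$,

$$\tfrac12\mathcal F_z\le-\mathcal E-\tfrac43\gamma_1\mu^2+C(\mu\sqrt Y+Y)\le-\tfrac12wK-\gamma_1\mu^2 .$$

By (8) this implies (3), and Lemma 1 applies. ∎

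### 3.4. Energy flow and capture of input beams

For $h=1$ we have $F=\|\psi\|_2^2-4\log(1+|m|^2)$. Thus, under (12), an input is captured by the soliton whenever its power satisfies

$$\|\psi_0\|_2^2<4\log\Big(1+\tfrac14\Big|\int\bar\phi\,\psi_0\Big|^2\Big).\tag{19}$$

Take the parameters $a=0.1$, $\alpha_1=\beta_1=1$, $b=0.1$, $\alpha_2=-1$, $\beta_2=0.5$ of [5]. Then $\gamma=1.055-2.11i$, $\Gamma=5.275$ and $Z=\sqrt2/10$. The left side of (12) is less than $0.475+0.471+0.029<1=\delta$. The soliton is therefore globally attracting, and both kinds of self-organization seen in [5] at these parameters follow.

- The input $\Psi_0=e^{ibx/2}\operatorname{sech}^3x$ has $\|\psi_0\|_2^2<0.51$ and $|m|^2>0.2$. It satisfies (19).
- The displaced soliton $\phi(x-s)$ has power $2$ and $|m|=s/\sinh s$. It satisfies (19) for $|s|\le1$. By property 3, it is captured for every real $s$ outside a discrete set.

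## 4. Self-defocusing nonlinear mode

### 4.1. Nature of the potential

For $\sigma=-1$, the condition $\gamma_1>0$ means $\beta_2<0$. Proposition 2 and Theorems 1–3 apply unchanged. In addition, $\gamma$ can now be a positive multiple of $D$. For the potential of [5] this happens when $\beta_2/\beta_1=\alpha_2/\alpha_1$, and then

$$\gamma=\kappa D,\qquad \kappa=2+a(a+1)/\alpha_1 .$$

### 4.2. Stationary soliton and global stability analysis

Near this ray we use the energy $H=K+\frac\kappa2\int S^4n^2$. The flow is not a gradient flow when $b\neq0$, but $H$ still decreases under an explicit condition.

**Theorem 4.** *The soliton is globally attracting if, for some $\kappa\in[1,4)$,*

$$\frac{8Z}{4-\kappa}+\frac{6-\sqrt\kappa}{\kappa(2-\sqrt\kappa)}\,|\gamma-\kappa D|<\delta.\tag{20}$$

*The constant $4$ is optimal. If $b=0$ and $\gamma=\kappa D$ with $\kappa>4$, there is a second, odd soliton.*

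*Proof.* Condition (20) implies $2Z<\delta$, hence $b<b_*$. Put $G=P+\kappa Q$ and $\theta=1-\kappa/4$. By (5),

$$\tfrac12H_z=\operatorname{Re}(u_z,G)\le-\delta\|G\|^2+\big(2Z\sqrt K+|\gamma-\kappa D|\,\|Q\|\big)\|G\|.\tag{21}$$

Let $r=u-\langle u\rangle$. The map $u\mapsto|u|^2u$ is monotone and $\langle r\rangle=0$, so $\operatorname{Re}(Q,r)\ge-\frac43\langle|r|^2\rangle$. By (6) and $\kappa\ge1$,

$$\operatorname{Re}(G,r)\ge\theta K_o+\Big(1-\frac\kappa{10}\Big)K_e\ge\theta\Big(K+\frac{K_e}{24}\Big).$$

Also $\|r\|^2\le K+K_e/12$, so $\sqrt K\,\|r\|\le K+K_e/24$. It follows that $\sqrt K\le\|G\|/\theta$.

Next, $Q'=S^2(nu)'-2TQ$ and $\operatorname{Re}[\bar u'(nu)']\ge-|u'|^2$. Hence $\operatorname{Re}(P,Q)\ge-K-2\sqrt K\,\|Q\|$, and

$$\kappa\|Q\|^2\le\big(\|G\|+2\sqrt K\big)\|Q\|+K.$$

Solving this quadratic inequality gives

$$\|Q\|\le\frac{\|G\|+(2+\sqrt\kappa)\sqrt K}{\kappa}\le\frac{6-\sqrt\kappa}{\kappa(2-\sqrt\kappa)}\|G\|.$$

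So (20) and (21) give $H_z\le-\nu\|G\|^2$.

Suppose $\|G\|\le1$, and take $h=1$. Then $K$ and $\|Q\|=\|(|\psi|^2-S^2)\psi\|_2$ are bounded. Hence so are $\|\psi\|_6$, $|m|$ and $\|\psi\|_{H^1}$. Comparing $Q$ with its value at $u=m$ gives

$$\sqrt t\,|t-1|\le C\big(\|Q\|+\sqrt K\big)\le C\|G\|.$$

Thus (8) gives (3), which is immediate when $\|G\|>1$.

The functional $H$ is critical at $0$ and $\phi$, with $H(\phi)=0<H(0)$. Its quadratic part at $0$ is $K-\kappa\int S^4|u|^2$, which is nonnegative on $\{\langle u\rangle=0\}$ by (6). Lemma 1 applies.

Now let $b=0$ and $\gamma=\kappa D$ with $\kappa>4$. On real odd functions, $H$ is coercive in $H^1$ by (6) and (8), and it is weakly lower semicontinuous. So it attains its minimum there. Along $u=\epsilon T$,

$$H=H(0)+\epsilon^2(4-\kappa)\int S^4T^2+O(\epsilon^4),$$

so the minimizer is nonzero. It satisfies $G=0$ and is therefore a stationary solution of (2). ∎

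### 4.3. Energy flow and capture of input beams

Under (20), every input with $H<2\kappa/3$ is captured. The self-defocusing set $a=0.1$, $\alpha_1=\beta_1=1$, $b=0.1$, $\alpha_2=\beta_2=-0.5$ of [5] has $\gamma=2.11D$. With $\kappa=2.11$, the left side of (20) is less than $0.474<\delta=0.5$. This soliton is therefore globally attracting.

For $b=0$ and $\beta_2/\beta_1=\alpha_2/\alpha_1$, global attraction holds when $a(a+1)<2\alpha_1$ and fails when $a(a+1)>2\alpha_1$.

## 5. Conclusion

On the open parameter sets (12) and (20), the Rosen–Morse soliton is the only soliton of Eq. (1), up to phase. It attracts every input outside a closed, nowhere dense set, and it does so exponentially. These parameter sets contain one self-focusing and one self-defocusing example of [5].

The condition $b<b_*$ is always necessary. It is sufficient for global attraction in the regime of Theorem 2. Under strong filtering it is sufficient for attraction of any prescribed ball of inputs, for any positive nonlinear loss.

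Conditions (12) and (20) are only sufficient, and they do not cover the other three examples with $b=0.1$ reported as stable in [5]. It also remains open whether $\delta_0$ in Theorem 3 can be chosen independently of $R$.
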